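# A direct proof that Pearson's combination test is admissible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Owen (2009) proved that Karl Pearson's test for combining $p$-values has a convex acceptance region for Gaussian data, and deduced its admissibility from the Birnbaum–Stein theorem. We prove both statements from first principles in half a page. Given any competing test, we write down an alternative at which it has less power than Pearson's. The power comparison is one application of $e^z>\max(z,0)$.

## 1. The theorem

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. We observe standardized statistics $X\sim P_\theta=N(\theta,I_m)$ and test $\theta=0$ against $\theta\ne0$. Put

$$
Q^L(x)=-2\sum_{j=1}^m\log\Phi(x_j),\qquad Q^R(x)=Q^L(-x),\qquad Q=\max(Q^L,Q^R).
$$

Pearson's test [4, 9] accepts the null hypothesis on

$$A=\{x\in\mathbb R^m:Q(x)<q\}.$$

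We describe an arbitrary test, possibly randomized, by its probability of accepting, a measurable function $a:\mathbb R^m\to[0,1]$. Its size is $1-E_0a$, and its power at $\theta$ is $1-E_\theta a$.

**Theorem.** *For every $m\ge1$ and $q\in\mathbb R$, the set $A$ is convex. If $E_0a\ge P_0(A)$ and $a$ is not almost everywhere equal to $\mathbf 1_A$, then*

$$P_\theta(A)<E_\theta a$$

*for some $\theta$ whose coordinates are all positive or all negative. In particular, Pearson's test is admissible.*

This contains Theorem 1 of Owen [8] in full.

## 2. Previous proofs and what is new

Owen starts from the log-concavity of $\Phi$, which he takes as known, and obtains convexity of $A$ from two lemmas on sums and intersections. He then cites the theorem of Birnbaum [1, 2] and Stein [10]: in an exponential family with natural parameter space $\mathbb R^m$, a closed convex acceptance region gives an admissible test of a simple null hypothesis. Li and Tseng [6] also use Birnbaum's convexity criterion for combination tests. Marden [7] treats Fisher's one-sided test through a complete class theorem.

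The simplest complete proof I know is Owen's convexity argument followed by the textbook proof of the Birnbaum–Stein theorem [5, §6.7]. Applied to the closure of $A$, the latter runs as follows.

1. Suppose that a competitor dominates. By separation and a countable covering, find a half-space that misses the acceptance region and on which the competitor accepts with positive probability.
2. Send a sequence of alternatives to infinity along its normal.
3. Renormalize the power difference and split it into integrals over the half-space and its complement.
4. Show that one integral stays bounded and the other diverges, a contradiction.

**The new step replaces items 2–4 by a single line**, display (3) below. We scale an affine function so that its positive part, weighted by the competitor, has null expectation one. The slope of that function is then an alternative at which the competitor loses. This needs no sequence of alternatives, no splitting of integrals and no convergence argument, and it gives a formula for the alternative.

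The separation theorem is also unnecessary, because the tangent planes that prove convexity already supply the half-spaces. Log-concavity is proved rather than cited, using the classical integral for Mills' ratio.

The idea of comparing tests in the direction normal to a half-space is Birnbaum's and Stein's, and Stein also credits Lehmann. My contribution is the shorter, constructive argument. Section 3 is the entire proof and uses only calculus and basic integration. Sections 4 and 5 are complements.

## 3. Proof of the theorem

Write $z^+=\max(z,0)$.

**Convexity.** The ratio

$$
\frac{\Phi(t)}{\varphi(t)}=\int_0^\infty\frac{\varphi(t-s)}{\varphi(t)}\,ds=\int_0^\infty e^{ts-s^2/2}\,ds
$$

increases with $t$. So $(-2\log\Phi)'=-2\varphi/\Phi$ is negative and increasing, and $-2\log\Phi$ lies above its tangent lines. Summing over coordinates gives, for $G\in\{Q^L,Q^R\}$ and all $x,y\in\mathbb R^m$,

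$$
\ell_{G,y}(x):=G(y)-q+\nabla G(y)\cdot(x-y)\ \le\ G(x)-q, \tag{1}
$$

with equality when $y=x$. Thus $A$ is the intersection of the half-spaces $\{\ell_{G,y}<0\}$, and so it is convex.

**Choice of a plane.** The function $a$ cannot vanish almost everywhere outside $A$, since then $a\le\mathbf 1_A$ and $E_0a\ge P_0(A)$ would force $a=\mathbf 1_A$ almost everywhere. The set $\{Q=q\}$ is null, because $Q^L$ and $Q^R$ are strictly monotone in $x_1$. Hence $\{a>0,\ Q>q\}$ has positive measure.

Each point $x$ of this set satisfies $\ell_{G,x}(x)>0$ for some $G$. By continuity, $\ell_{G,y}(x)>0$ for some $y\in\mathbb Q^m$. There are only countably many such pairs $(G,y)$, so one of the functions $\ell=\ell_{G,y}$ satisfies

$$
c:=E_0[a\,\ell^+]\in(0,\infty). \tag{2}
$$

**The alternative.** Take $\theta=\nabla G(y)/c$. Its coordinates are all negative if $G=Q^L$ and all positive if $G=Q^R$. The likelihood ratio $dP_\theta/dP_0=e^{\theta\cdot x-|\theta|^2/2}$ equals $Ke^{\ell(x)/c}$ for a constant $K>0$. Since $\ell<0$ on $A$, and $z^+<e^z$ for every real $z$,

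$$
P_\theta(A)\ \le\ K\ =\ K\,E_0\big[a\,(\ell/c)^+\big]\ <\ K\,E_0\big[a\,e^{\ell/c}\big]\ =\ E_\theta a. \tag{3}
$$

This proves the theorem. $\blacksquare$

**Remark.** Replacing $\ell/c$ by $s\ell/c$ gives $E_{s\theta}a>s\,P_{s\theta}(A)$ for every $s>0$. So at $s\theta$, the competitor's type II error is more than $s$ times Pearson's.

## 4. Log-concave statistics

Owen remarks that his result extends to log-concave densities. The proof above extends as well.

Let $f_1,\dots,f_m$ be log-concave densities with distribution functions $F_j$. Let $I_j$ be the interior of the support of $f_j$, on which $f_j$ is positive and continuous. Define

$$
Q^L(x)=-2\sum_j\log F_j(x_j),\qquad Q^R(x)=-2\sum_j\log\big(1-F_j(x_j)\big).
$$

Outside the open box $D=\prod_jI_j$ we have $Q=\infty$. So $A\subset D$, and we may take $D$ as the sample space.

For $s>0$, concavity of $\log f_j$ makes $f_j(t-s)/f_j(t)$ nondecreasing in $t\in I_j$. Integrating over $s$ shows that $F_j/f_j$ is nondecreasing. By reflection, $(1-F_j)/f_j$ is nonincreasing. Therefore $-2\log F_j$ and $-2\log(1-F_j)$ have continuous nondecreasing derivatives, respectively negative and positive. Inequality (1) holds on $D$, and $A$ is convex.

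Suppose also that the exponential family

$$dP_\theta(x)\propto e^{\theta\cdot x}\prod_jf_j(x_j)\,dx$$

has natural parameter space $\mathbb R^m$, as Owen's admissibility argument requires. Then the rest of Section 3 applies unchanged, with $y\in D\cap\mathbb Q^m$. It uses only that $P_0$ has a density and finite first moments, and that $dP_\theta/dP_0$ is proportional to $e^{\theta\cdot x}$.

## 5. Distant alternatives cannot be avoided

The alternative in (3) can be far from the origin. One might hope for an even shorter proof that exhibits Pearson's test as a Bayes test against a few fixed alternatives. The following proposition, which is not needed for the theorem, rules this out. Its proof is a standard complete class argument (compare Brown and Marden [3]) applied to the corners of $A$.

**Proposition.** *In the Gaussian model, let $m\ge2$, $A\neq\emptyset$ and $0<R<\infty$. Some test of the same size as Pearson's has strictly greater power at every $\theta$ with $0<|\theta|\le R$.*

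*Proof.* The set $A$ is open, convex and symmetric. It is bounded because $Q(x)\ge-2\log\Phi(-|x_j|)$ for each $j$. Thus $0\in A$ and $0<P_0(A)<1$.

Let $\mathcal S$ be the convex set of even acceptance functions $a$ with $E_0a=P_0(A)$. For $(r,u)$ in the compact set $T=[0,R]\times S^{m-1}$, put

$$
k_{r,u}(x)=\frac{\cosh(r\,u\cdot x)-1}{r^2}\quad(r>0),\qquad k_{0,u}(x)=\frac{(u\cdot x)^2}{2}.
$$

This kernel and its $x$-gradient are jointly continuous and bounded in norm by $e^{(R+1)|x|}$. For $a\in\mathcal S$, the function $\Delta_a(r,u)=E_0[(\mathbf 1_A-a)k_{r,u}]$ is therefore continuous on $T$. By evenness and equality of sizes,

$$
P_{ru}(A)-E_{ru}a=r^2e^{-r^2/2}\Delta_a(r,u).
$$

It suffices to find $a\in\mathcal S$ with $\Delta_a>0$ throughout $T$.

Suppose there is none. Separate the convex set $\{\Delta_a:a\in\mathcal S\}$ from the open cone of strictly positive functions in $C(T)$. The Hahn–Banach and Riesz theorems give a probability measure $\pi$ on $T$ such that

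$$
E_0[(\mathbf 1_A-a)g]\le0\quad\text{for all }a\in\mathcal S,\qquad\text{where } g=\int k_{r,u}\,d\pi .
$$

The function $g$ is even, convex, nonnegative and $C^1$, with $g(0)=0$. Its zero set lies in the hyperplane $u^\perp$ for any $(r,u)$ in the support of $\pi$. Convexity gives $x\cdot\nabla g(x)\ge g(x)$, so its positive level sets are $C^1$ hypersurfaces. All its level sets are thus null, and we can choose $b>0$ so that $B=\{g<b\}$ has $P_0(B)=P_0(A)$.

Taking $a=\mathbf 1_B$ gives $E_0[(\mathbf 1_A-\mathbf 1_B)(g-b)]\le0$. The integrand is nonnegative, so $A$ and $B$ agree up to a null set. Both are open and convex, so $A=B$. In particular, $A$ has a unique outer unit normal at each boundary point.

However, the ray $\{(s,-s,0,\dots,0):s>0\}$ meets $\partial A$ at a point where $Q^L=Q^R=q$. By (1), both $\nabla Q^L$ and $\nabla Q^R$ are outer normals there. One has negative coordinates and the other positive coordinates, a contradiction. $\blacksquare$

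## References

1. A. Birnbaum, Combining independent tests of significance, *J. Amer. Statist. Assoc.* **49** (1954), 559–574.
2. A. Birnbaum, Characterizations of complete classes of tests of some multiparametric hypotheses, with applications to likelihood ratio tests, *Ann. Math. Statist.* **26** (1955), 21–36.
3. L. D. Brown and J. I. Marden, Complete class results for hypothesis testing problems with simple null hypotheses, *Ann. Statist.* **17** (1989), 209–235.
4. F. N. David, On the $P_{\lambda_n}$ test for randomness, *Biometrika* **26** (1934), 1–11.
5. E. L. Lehmann and J. P. Romano, *Testing Statistical Hypotheses*, 3rd ed., Springer, 2005.
6. J. Li and G. C. Tseng, An adaptively weighted statistic for detecting differential gene expression when combining multiple transcriptomic studies, *Ann. Appl. Stat.* **5** (2011), 994–1019. arXiv:1108.3180.
7. J. I. Marden, Combining independent one-sided noncentral $t$ or normal mean tests, *Ann. Statist.* **13** (1985), 1535–1553.
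8. A. B. Owen, Karl Pearson's meta-analysis revisited, *Ann. Statist.* **37** (2009), 3867–3892. arXiv:0911.3531.
9. K. Pearson, On a new method of determining "goodness of fit", *Biometrika* **26** (1934), 425–442.
10. C. Stein, The admissibility of Hotelling's $T^2$-test, *Ann. Math. Statist.* **27** (1956), 616–623.
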